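\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tR}{\widetilde R}

\begin{document}
\title{Reachability for Branching Markov Decision Processes\\ in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the maximum and minimum reachability probabilities of a Branching Markov Decision Process (BMDP) can be approximated within $\epsilon$ in \emph{strongly polynomial} time. The number of arithmetic operations is polynomial in the size of the rule structure and in $\log(1/\epsilon)$, whatever the rule probabilities, and all numbers have polynomial bit length. The same bound holds for computing $\epsilon$-optimal static strategies, and for approximating optimal extinction probabilities.

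The algorithm of Etessami, Stewart and Yannakakis solves a number of linear programs that grows linearly with the bit length of the probabilities. We give a reduction to linear programming in which the number of programs is bounded independently of the probabilities, and then apply the recent strongly polynomial algorithm for linear programming.

For branching simple stochastic games we obtain a strongly polynomial reduction to linear max-min equations. We also show that a strongly polynomial approximation algorithm for these games would solve Condon's problem exactly in strongly polynomial time.
\end{abstract}

\section{Introduction}

A \emph{multi-type branching process} describes a population of objects of finitely many types. In each generation every object is replaced, independently, by a random multiset of objects. In a \emph{Branching Markov Decision Process} (BMDP) a controller chooses the offspring distribution of each object from a list attached to its type. In a \emph{branching simple stochastic game} (BSSG) the types are divided between two opposing controllers. The \emph{reachability} problem asks for the optimal probability that an object of a target type ever appears.

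Etessami, Stewart and Yannakakis \cite{ESY18} showed that the optimal non-reachability probabilities form the greatest fixed point (GFP) of a system $x=P(x)$ of probabilistic polynomial equations with max and min. For BMDPs they approximate the GFP within $\epsilon$, and compute $\epsilon$-optimal strategies, in time polynomial in the bit length $|P|$ and in $\log(1/\epsilon)$. Their Generalized Newton's Method solves $4|P|+\log(1/\epsilon)+2$ linear programs \cite[Theorem 7.1]{ESY18}. For BSSGs they place the approximation problem in TFNP.

Linear programming was recently shown to be strongly polynomial \cite{OAI26}. This does not make their algorithm strongly polynomial, because the \emph{number} of programs depends on $|P|$. The cause is nearly critical growth. The equation $u=\theta+(1-\theta)(u-u^2/2)$ describes a reachability probability that is at most $\sqrt{2\theta}$, while a Newton step from above at most halves $u$. Other types can amplify this small probability, so its order of magnitude matters even for a constant additive error.

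In this paper we remove the dependence on the probabilities. Let $n$ be the number of variables of the system in normal form. For both maximizing and minimizing BMDPs, we approximate the GFP and compute $\epsilon$-optimal static strategies with $\poly(n,\log(1/\epsilon))$ arithmetic operations and linear programs (Theorem \ref{thm:main}). The only arithmetic used is $+,-,\times,/$ and comparison, and all numbers have polynomial bit length. This reduction does not depend on \cite{OAI26}. Combined with it, it gives a strongly polynomial algorithm (Corollary \ref{cor:main}). The bound extends to optimal extinction probabilities (Theorem \ref{thm:ext}).

The algorithm has three parts. First, we replace Newton's method by a descent in which the quadratic terms are frozen at constant values. With $O(n)$ linear problems it takes the square root of the multiplicative error. This already reduces the dependence on $|P|$ to $\log|P|$. Second, between phases of the descent we move the current solution to a vertex of a polyhedron in logarithmic coordinates. The error is then determined by subdeterminants of the input, and we prove that the logarithms of such numbers have only polynomially many orders of magnitude. Third, both parts use roots, which cannot be approximated in a number of operations independent of their argument. We show how to solve linear problems whose right-hand sides contain roots without ever computing the roots.

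For BSSGs we fall short of a strongly polynomial algorithm. Our reduction applies to them, but it produces linear equations containing both max and min. Some obstacle of this kind is unavoidable: a strongly polynomial approximation algorithm for BSSGs would solve Condon's problem \cite{Con92} in strongly polynomial time (Theorem \ref{thm:hard}). To our knowledge that is open. We have not tried to optimize the degrees of the polynomials.

\medskip
{\bf Related work:} Polynomial time approximation of extinction probabilities is due to \cite{ESY12} for branching processes and to \cite{ESY12b} for BMDPs. Esparza, Gaiser and Kiefer \cite{EGK10} decide in strongly polynomial time whether an uncontrolled process dies out almost surely. Qualitative reachability for concurrent branching games is solved in \cite{EMSY19}. For finite-state stochastic games, \cite{OAI26} gives a polynomial time algorithm in the turn-based case, and \cite{ACIT26} a polynomial time approximation in the concurrent case. Our notion of strongly polynomial approximation is the one used for scaling problems \cite{DR24}.

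Several of our tools have antecedents. Lemma \ref{lem:comp} is the usual comparison argument for monotone subhomogeneous maps. Mixing a policy with a small probability of the other action is done in \cite[Section 8]{ESY18}. Lemma \ref{lem:scales} plays the role of Goemans' lemma in Radzik's analysis of Newton's method \cite{Rad98}. It is a quantitative form of the fact that the rational rank of a valuation is bounded by the transcendence degree, and its proof is Siegel's pigeonhole argument. Section \ref{sec:rad} is in the spirit of parametric search \cite{Meg79} and of the preprocessing of Frank and Tardos \cite{FT87}. Theorem \ref{thm:hard} adapts a reduction of Etessami and Yannakakis \cite{EY15}.

\medskip
{\bf Organization of the paper:} Section \ref{sec:defs} gives definitions and states the main theorem. Section \ref{sec:approx} obtains values and policies from approximate solutions. Section \ref{sec:descent} gives the descent. Section \ref{sec:scales} bounds the number of orders of magnitude, and Section \ref{sec:rad} eliminates roots. Section \ref{sec:main} proves the main theorem. Section \ref{sec:ext} treats extinction, and Section \ref{sec:bssg} discusses BSSGs.

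\section{Definitions and Background}\label{sec:defs}

Logarithms are in base 2, and vector inequalities are coordinatewise. We take $\epsilon\le 1/2$ to be a power of $1/2$ and put $\eta=\epsilon/4$.

A \emph{max-minPPS} in simple normal form (SNF) is a system $x=P(x)$ in $n$ variables. Each $P_i$ is one of the following: an affine function $a_{i0}+\sum_j a_{ij}x_j$ with nonnegative rational coefficients of sum at most 1, a product $x_jx_k$, or the maximum or minimum of two variables. It is a \emph{max/minPPS} if only one of max and min occurs.

By \cite[Theorem 3.1 and Proposition 2.6]{ESY18}, the non-reachability values of a BSSG, starting from one object, are coordinates of the GFP $g^*\in[0,1]^n$ of such a system. For a BMDP the system is a max/minPPS. The number $n$ is linear in the size of the BSSG with its probabilities erased and its offspring numbers in binary. An initial population with $m_i$ objects of type $i$ has value $\prod_i(g_i^*)^{m_i}$.

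We work with the reachability vector $r^*=\vone-g^*$. It is the least fixed point (LFP) of the monotone map $R(u)=\vone-P(\vone-u)$ on $[0,1]^n$. The rows of $R$ have four forms:
\[
\text{L: } b_i+\sum_j a_{ij}u_j,\qquad
\text{Q: } u_j+u_k-u_ju_k,\qquad
\text{Max: } \max\{u_j,u_k\},\qquad
\text{Min: } \min\{u_j,u_k\}.
\]
Here $b_i\ge0$ and $b_i+\sum_{j\ge1}a_{ij}\le1$. When a row $i$ has two arguments, we call them $j$ and $k$.

Player Max maximizes the reachability probability and player Min minimizes it. A \emph{policy} $\pi$ of a player replaces each of that player's rows by a convex combination of its two arguments. It is \emph{deterministic} if it always selects one argument. Policies correspond to static strategies. We write $R_\pi$ for the resulting map and $r^*_\pi$ for its LFP.

The variables with $r_i^*=0$ can be found from the signs of the coefficients by a graph algorithm \cite[Proposition 4.1]{ESY18}. We delete them and substitute $0$ for them. At a deleted Min row, Min selects a deleted argument. At a Max row with exactly one deleted argument, Max selects the other. \emph{Until Section \ref{sec:ext} we therefore assume $r^*>\vzero$.} Number the variables in the order in which they become positive in the iteration $\vzero,R(\vzero),R(R(\vzero)),\dots$. Then:
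\begin{quote}
(O) Every L row has $b_i>0$ or a positive coefficient on an earlier variable. Every Q row and every Max row has an earlier argument. Both arguments of a Min row are earlier.
\end{quote}
Let $p$ be the minimum of $1/2$ and the positive numbers among the $b_i$ and the $a_{ij}$, $j\ge1$.

An \emph{operation} is an addition, subtraction, multiplication, division or comparison of numbers, or a bit operation on discrete data. An approximation algorithm is \emph{strongly polynomial} if it performs $\poly(n,\log(1/\epsilon))$ operations and all its numbers have bit length $\poly(|P|,\log(1/\epsilon))$.

\begin{theorem}[\cite{OAI26}; see also \cite{LP26}]\label{thm:lp}
A linear program with rational data can be solved deterministically with a number of operations polynomial in its numbers of variables and constraints, and with intermediate numbers of bit length polynomial in that of the input.
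\end{theorem}

\begin{definition}
Let each coordinate of $A:\real^n\to\real^n$ be a linear form with nonnegative coefficients, or the maximum or minimum of two such forms. The \emph{clipped linear system} with operator $A$ and data $l,h,c\in\real^n$ is
\[
x_i=\max\{\,l_i,\ \min\{h_i,\ A_i(x)+c_i\}\,\},\qquad i=1,\dots,n.
\]
\end{definition}

The right-hand side is monotone and bounded, so a solution exists. To \emph{solve} the system is to find any solution.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given a max-minPPS in SNF and $\epsilon$, computes
\begin{enumerate}
\item a rational vector within $\epsilon$ of $g^*$ in the maximum norm,
\item a deterministic policy $\sigma$ for Min with $r^*_\sigma\le(1+\epsilon)r^*$, and
\item a randomized policy $\tau$ for Max with $r^*_\tau\ge(1-\epsilon)r^*$.
\end{enumerate}
It performs $\poly(n,\log(1/\epsilon))$ operations and solves $\poly(n,\log(1/\epsilon))$ clipped linear systems in at most $n$ variables. All its numbers have bit length $\poly(|P|,\log(1/\epsilon))$. For a max/minPPS, each clipped system is solved by at most $n$ linear programs with $n$ variables and $O(n)$ constraints.
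\end{theorem}

Together with Theorem \ref{thm:lp} this gives the following.

\begin{corollary}\label{cor:main}
For maximizing and for minimizing BMDPs, an $\epsilon$-approximation of the optimal reachability probabilities and an $\epsilon$-optimal static strategy can be computed in strongly polynomial time.
\end{corollary}

\section{Approximate solutions and $\epsilon$-optimal policies}\label{sec:approx}

The map $R$ may have several positive fixed points. To remove them we make Max err with probability $\delta=\eta p^{3n^2}$. Let $\tR$ be $R$ with every Max row replaced by
\[
\max\{(1-\delta)u_j+\delta u_k,\ \delta u_j+(1-\delta)u_k\},
\]
and let $r$ be the LFP of $\tR$. Write
\[
\tR(u)=A(u)+b-Q(u).
\]
Here $Q_i(u)=u_ju_k$ on Q rows and $Q_i=0$ elsewhere, $b_i=0$ outside L rows, and $A$ is the operator of a clipped linear system. A vector $u\in[0,1]^n$ is a \emph{supersolution} if $\tR(u)\le u$ and a \emph{subsolution} if $u\le\tR(u)$.

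\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item $p^n\vone\le r\le r^*$.
\item Every supersolution is at least $r$, and every subsolution is at most $r$.
\item If $v\in[0,1]^n$, $K\ge1$ and $A(v)+b-v\ge Q(v)/K$, then $v\le Kr$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\tR\le R$, we have $r\le r^*$. Every Max row and Q row of $\tR$ is at least half its larger argument. So (O) gives $r_i\ge p^i$ by induction.

(2) The first claim is Tarski's theorem. Let $v$ be a subsolution and suppose $\lambda=\max_i v_i/r_i>1$. Let $i$ be the first variable attaining the maximum. Then $v'=v/\lambda\le r$, with strict inequality on the variables before $i$. If row $i$ has form L, Max or Min, then (O) gives $\tR_i(v)<\lambda\tR_i(r)$. If it has form Q, then $r_i=v_i/\lambda<1$, so $r_j,r_k<1$, and (O) gives
\[
\tR_i(v)/\lambda\le 1-(1-v'_j)(1-v'_k)<1-(1-r_j)(1-r_k)=r_i.
\]
In each case $v_i\le\tR_i(v)<\lambda r_i$, a contradiction.

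(3) We have $\tR(v/K)\ge(A(v)+b-Q(v)/K)/K\ge v/K$. Apply (2).
\end{proof}

\begin{lemma}\label{lem:tremble}
$r\ge(1-\eta)r^*$.
\end{lemma}
\begin{proof}
Put $\lambda=\max_i r^*_i/r_i\in[1,p^{-n}]$, $\theta=1-1/\lambda$, $v=r^*/\lambda$ and $d=r-v$. Then $d\ge\vzero$, and some $d_i$ is zero. We must show $\theta\le\eta$. The rows give the following relations.
\begin{itemize}
\item L: $d_i=\theta b_i+\sum_j a_{ij}d_j$.
\item Q: $v_i=v_j+v_k-\lambda v_jv_k$ and $r_i\ge v_j+v_k-v_jv_k$. Hence $d_i\ge\theta r_j^*r_k^*/\lambda\ge\theta p^{3n}$.
\item Max: every argument $j$ with $r_j^*=r_i^*$ has $d_j\le d_i+\delta$.
\item Min: an argument $j$ with $r_j=r_i$ has $r_j^*\ge r_i^*$, and so $d_j\le d_i$.
\end{itemize}
Let $S_s=\{i:d_i\le\delta p^{-3ns}\}$ for $0\le s\le n$. These sets are nonempty and nested, so $S_s=S_{s+1}=:S$ for some $s<n$.

Suppose $\theta>\eta$. Then $d_i\le\eta p^{3n}<\theta p^{3n}$ on $S$. So $S$ contains no Q row, and its L rows have $b_i=0$. Moreover $S_{s+1}=S$ contains all variables occurring in the L rows of $S$, and the arguments named above for its Max and Min rows.

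Let $S'\subseteq S$ be the set on which $r^*$ takes its largest value $m>0$ in $S$. An L row of $S'$ contains only variables of $S'$, because its coefficients sum to at most 1. Each argument of a Max row of $S'$ is in $S'$ or has value less than $m$. Each Min row of $S'$ has an argument in $S'$. Hence lowering all coordinates of $r^*$ in $S'$ by the same small amount gives a vector $u$ with $R(u)\le u$. This is impossible, since $r^*$ is the LFP.
\end{proof}

\begin{definition}
For $K\ge1$, a \emph{$K$-solution} is a vector $h\in[0,1]^n$ with
\[
Q(h)/K\le A(h)+b-h\le Q(h).
\]
\end{definition}

A $K$-solution is a supersolution, and $r\le h\le Kr$ by Lemma \ref{lem:comp}.

\begin{lemma}\label{lem:output}
A $(1+\eta)$-solution $h$ satisfies $(1-\eta)r^*\le h\le(1+\eta)r^*$. The outputs of Theorem \ref{thm:main} can be obtained by comparing coordinates of $h$ with each other and with $O(n\log(1/\epsilon))$ dyadic numbers.
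\end{lemma}
\begin{proof}
The bounds follow from the two lemmas. Bisection approximates $\vone-h$ within $\eta$, and hence $g^*$ within $2\eta$.

Let $\sigma$ select an argument with the smaller value of $h$ in each Min row. The map $R_\sigma$ satisfies (O) with the same $p$, and $h$ is a supersolution of its perturbed version. Lemmas \ref{lem:comp} and \ref{lem:tremble}, applied to $R_\sigma$, give $(1-\eta)r^*_\sigma\le h\le(1+\eta)r^*$. Hence $r_\sigma^*\le(1+\epsilon)r^*$.

Let $\tau$ give weight $1-\delta$ to an argument with the larger value of $h$ in each Max row, and weight $\delta$ to the other. The map $R_\tau$ satisfies (O) and has no Max rows, so it equals its perturbed version. Since $h$ is a $(1+\eta)$-solution for it, $r^*_\tau\ge h/(1+\eta)\ge(1-\epsilon)r^*$.
\end{proof}

\section{Approximating the GFP by clipped linear systems}\label{sec:descent}

In this section we prove the following. Let $S=\lceil\log(n\log(1/p))\rceil$, which is $O(\log|P|)$.

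\begin{theorem}\label{thm:weak}
A $(1+\eta)$-solution can be computed by solving $O(n(S+\log(1/\epsilon)))$ clipped linear systems with operator $A$ and performing $\poly(n,S,\log(1/\epsilon))$ further operations. All numbers have bit length $\poly(|P|,\log(1/\epsilon))$.
\end{theorem}

We first need two facts about clipped systems.

\begin{lemma}\label{lem:lp}
If $A$ contains no minima, or no maxima, then a clipped system can be solved by at most $n$ linear programs with $n$ variables and $O(n)$ constraints.
\end{lemma}
\begin{proof}
Replacing $h$ by $\max\{l,h\}$, we may assume $l\le h$. The substitution $x\mapsto-x$ then exchanges the two cases, so assume there are no minima. We maintain a set $J$ and a vector $x\in[l,h]$ such that $x_i=h_i$ outside $J$ and $x_i=\max\{l_i,A_i(x)+c_i\}$ on $J$. Start with $J=\emptyset$ and $x=h$.

If $A_i(x)+c_i\ge h_i$ for all $i\notin J$, then $x$ is a solution. Otherwise add a violating index to $J$, and minimize $\sum_iy_i$ subject to
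\[
l\le y\le h,\qquad y_i=h_i\ \ (i\notin J),\qquad y_i\ge A_i(y)+c_i\ \ (i\in J).
\]
This is a linear program, and $x$ is feasible. An optimal $y$ satisfies the invariant: a coordinate in $J$ with $y_i>\max\{l_i,A_i(y)+c_i\}$ could be lowered, by monotonicity of $A$. Continue with $x:=y$.
\end{proof}

The \emph{norm} of an integer polynomial is the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:basic}
From a solution of a clipped system with data $y=(l,h,c)$, one can compute with $\poly(n)$ operations matrices $G$ and $H$ with the following properties.
\begin{enumerate}
\item $Gy\ge\vzero$, and $Hy'$ solves the system with data $y'$ whenever $Gy'\ge\vzero$.
\item The entries of $G$ and $H$ are quotients, with a common denominator, of integer polynomials in the coefficients of $A$ of degree $O(n)$ and norm $2^{O(n^2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
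For every max and min in the system, record an argument attaining it at the given solution. The solutions for which these arguments attain the extrema form a polytope $\{x:Vx\le Wy\}$ with $O(n)$ inequalities. The entries of $W$ are $0,\pm1$, and those of $V$ are integer affine functions of the coefficients of $A$, of bounded norm. Move to a vertex by making one independent constraint tight at a time. If $B$ is a basis at this vertex, put $H=V_B^{-1}W_B$ and $G=W-VH$. Part (2) is Cramer's rule.
\end{proof}

We always replace the solution found by $Hy$. Thus the solver's answer serves only to make discrete choices.

\medskip
\noindent\emph{Algorithm Phase$(h,\kappa)$}, for a supersolution $h$ and $\kappa>1$:
\begin{enumerate}
\item Choose any $l,c$ with $h/\kappa^2\le l\le h/\kappa$ and $Q(l)/\kappa\le c\le Q(l)$.
\item Solve the clipped system with operator $A$ and data $(l,h,b-c)$, obtaining $x$.
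\item If $x_i>l_i$ for all $i$, return $x$. Otherwise set $h:=x$ and go to step 1.
\end{enumerate}

\begin{lemma}\label{lem:phase}
If initially $h\le\kappa^sr$, then Phase$(h,\kappa)$ returns a $\kappa^5$-solution after at most $ns+1$ iterations.
\end{lemma}
\begin{proof}
We have $l\le x\le h$. If $x_i=h_i$, then $\tR_i(x)\le\tR_i(h)\le x_i$. If $x_i<h_i$, then $x_i\ge A_i(x)+b_i-c_i\ge\tR_i(x)$, because $c\le Q(l)\le Q(x)$. So $x$ is a supersolution, and $x\ge r$.

Each iteration but the last divides some coordinate of $h$ by at least $\kappa$ and increases none. This gives the bound on the number of iterations. In the last iteration $x\le A(x)+b-c$, so
\[
A(x)+b-x\ge c\ge Q(l)/\kappa\ge Q(x)/\kappa^5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Start with $h=\vone\le 2^{2^S}r$. Run phases with $\kappa=2^{2^S},2^{2^{S-1}},\dots,2$, and then with $\kappa=1+2^{-s}$ for $s=1,2,\dots$ until $2^{-s}\le\eta/10$. Each $\kappa$ is at most the square of the next, so every phase starts with $h\le\kappa^{10}r$ and has at most $10n+1$ iterations. The last $\kappa$ satisfies $\kappa^5\le1+\eta$.

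In step 1, obtain $l_i$ by rounding $h_i/\kappa$ down to $\log(1/\eta)+6$ significant binary digits, and take $c=Q(l)$. Since $h_i/\kappa\ge2^{-2^{S+1}}$, the exponent is found with $O(S+1)$ operations using the numbers $2^{2^s}$. The digits are found by bisection. Thus $l$ and $c$ have polynomial bit length, and so does $\delta$. By Lemma \ref{lem:basic}, an iteration multiplies a common denominator of $h$ by an integer of polynomial bit length. Since $h\le\vone$, all bit lengths remain polynomial.
\end{proof}

\section{Polynomials of the input have few orders of magnitude}\label{sec:scales}

Fix $a\in\real^m$, $m\ge1$. A positive real is \emph{$d$-simple over $a$} if it equals $|f(a)/g(a)|$ for integer polynomials $f,g$ of degree at most $d$ and norm at most $2^d$. A \emph{dyadic interval} is an interval $[2^s,2^{s+1})$ with $s$ an integer.

\begin{lemma}\label{lem:scales}
For every $a\in\real^m$ and integer $d\ge1$, the set
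\[
\Gamma=\{\log z:\ z\ge2\text{ is $d$-simple over }a\}
\]
meets $O(m^2\log(2md))$ dyadic intervals. The implied constant is absolute.
\end{lemma}
\begin{proof}
Let $k=m+2$, $E=(4kd)^{m+1}+1$ and $D=kdE$. Suppose that $\gamma_1,\dots,\gamma_k\in\Gamma$ satisfy $\gamma_{s+1}\ge E\gamma_s$ for all $s<k$. Write $2^{\gamma_s}=|f_s(a)/g_s(a)|$. For $e\in\{0,\dots,E-1\}^k$ put
\[
F_e=\prod_s f_s^{e_s}g_s^{E-e_s}.
\]
This polynomial has degree at most $D$ and norm at most $2^D$.

A sum of a subfamily of the $F_e$ has at most $(D+1)^m$ coefficients, each of absolute value at most $E^k2^D\le2^{2D}$. So there are at most $2^{(4D)^{m+1}}<2^{E^k}$ different sums, and two subfamilies have the same sum. Subtract, evaluate at $a$, and divide by $\prod_sg_s(a)^E$. We obtain
\[
\sum_{e\in I}\pm2^{\langle e,\gamma\rangle}=0
\]
for a nonempty set $I$.

By induction, $\gamma_s-(E-1)\sum_{s'<s}\gamma_{s'}\ge\gamma_1\ge1$. Hence the exponents $\langle e,\gamma\rangle$ differ pairwise by at least 1. The largest term then exceeds the sum of all the others in absolute value, a contradiction.

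The finite set $\Gamma$ is therefore covered, greedily, by at most $m+1$ intervals $[\gamma,E\gamma)$. Each meets at most $\log E+2$ dyadic intervals.
\end{proof}

\section{Solving linear problems with roots on the right-hand side}\label{sec:rad}

We define a model of computation that permits roots in a limited way, and show that ordinary arithmetic can simulate it. An \emph{extended algorithm} with tolerance $\zeta\in(0,1]$, a rational number, has three kinds of numbers.
\begin{itemize}
\item \emph{Scalars} are obtained from the input by ordinary operations.
\item \emph{Radicals} are obtained from positive scalars by products, quotients and rational powers. They can be compared exactly.
\item \emph{Quantities} are real numbers on which only linear operations are allowed. A scalar may be used as a quantity. Quantities can be added, multiplied by scalars, and compared exactly. A clipped system in $n$ variables with a scalar operator, and quantities as data, can be solved in one step.
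\end{itemize}
In addition, a radical can be \emph{converted} to a quantity, and a positive quantity to a radical. A conversion multiplies the number by an arbitrary factor in $[1/(1+\zeta),1+\zeta]$. A \emph{run} is an execution with any choice of these factors and of the solutions of the clipped systems. In its \emph{length}, a rational power is charged the bit length of the exponent.

\begin{proposition}\label{prop:sim}
Suppose $T\ge n$ is a known bound on the length of every run of an extended algorithm. Then the comparison outcomes and scalars of some run can be computed with $\poly(T,\log(1/\zeta))$ ordinary operations and as many clipped systems with scalar data. These systems have the same operators as those of the run.
\end{proposition}
\begin{proof}
{\bf Radicals.} Keep a common integer $N$, and store each radical as its $N$th power, which is a scalar. Products, quotients and comparisons are then immediate. A rational power multiplies $N$ by the denominator of the exponent, and the stored scalars are updated by repeated squaring. Since $\log N\le T$, each step takes $\poly(T)$ operations.

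\smallskip
{\bf Quantities.} There is a symbol $\beta_0$ with \emph{nominal value} $\rho_0=1$. Each conversion of a radical $\rho_i$ to a quantity creates a new symbol $\beta_i$ with nominal value $\rho_i$. Quantities are stored as linear forms in the symbols, with scalar coefficients.

Put $\xi=\zeta/(100T)$. To \emph{resolve} a form $\sum_i g_i\beta_i$, look for $i<j$ such that $|g_i|\rho_i$ and $|g_j|\rho_j$ are nonzero and within a factor $1/\xi$ of each other. In that case $\rho_j/\rho_i$ is within a factor $1/\xi$ of the scalar $|g_i/g_j|$. Bisection, with $O(\log(1/\xi))$ comparisons of radicals, finds a scalar $\omega$ within a factor $1+\xi$ of $\rho_j/\rho_i$. Substitute $\omega\beta_i$ for $\beta_j$ in all stored forms. We call this a \emph{merge}. Repeat while possible. At the end the form is identically zero, or it has a \emph{leading term} whose nominal absolute value exceeds that of every other term by a factor greater than $1/\xi$.

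At any time, give the surviving symbols their nominal values, and the eliminated symbols the values implied by the substitutions. There are at most $T$ merges in all. So every symbol always stays within a factor $(1+\xi)^T\le1+\zeta/50$ of its nominal value. Consequently, at all later times, a resolved form differs from its nominal leading term by at most $\zeta/25$ times the absolute value of that term.

We answer a comparison by resolving the difference and reading the sign of its leading term. We convert a positive quantity to a radical by resolving it and returning its nominal leading term. By the preceding paragraph, all past answers and conversions remain legal after later merges. Hence the current values of the symbols always define a legal partial run, provided that we can handle clipped systems.

\smallskip
{\bf Clipped systems.} Let the data be $Y\beta$, where $Y$ is a scalar matrix and $\beta$ lists the surviving symbols. For every ordered pair $i\ne j$ of these symbols we maintain a scalar $U_{ij}\ge\rho_j/\rho_i$. Initially $U_{ij}=\max\{1,(\rho_j/\rho_i)^N\}$. Repeat the following round.
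\begin{enumerate}
\item Find positive scalars $\beta'_i$ with $\beta'_j/\beta'_i\le U_{ij}$ for all pairs. Every cycle has $U$-product at least 1, so the multiplicative Bellman--Ford algorithm does this.
\item Solve the clipped system with the scalar data $Y\beta'$, and obtain $G,H$ from Lemma \ref{lem:basic}.
\item Resolve the forms $GY\beta$. If a merge occurs, restart the whole procedure for this system with the new symbols. If all the forms are nonnegative, return the forms $HY\beta$.
\item Otherwise some row $g$ of $GY$ has a leading coefficient $g_i<0$. Since $\langle g,\beta'\rangle\ge0$, there is a $j$ with $g_j>0$ and $Tg_j\beta'_j\ge|g_i|\beta'_i$. The scalar $\alpha=|g_i|/(Tg_j)$ satisfies
\[
4\rho_j/\rho_i<\alpha\le\beta'_j/\beta'_i\le U_{ij}.
\]
Record $\alpha$ for the pair $(i,j)$, and let $\alpha_1,\dots,\alpha_s=\alpha$ be the records of this pair so far. Let $\omega$ be the largest of $2,\alpha_1/\alpha_2,\dots,\alpha_{s-1}/\alpha_s$ for which $\alpha_s/\omega^2\ge\rho_j/\rho_i$. Set $U_{ij}:=\alpha_s/\omega^2$.
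\end{enumerate}
The forms returned in step 3 are a solution, now and after later merges, by Lemma \ref{lem:basic}(1). There are at most $T$ restarts. It remains to bound the number of records of one pair between restarts.

Put $x_s=\log(\alpha_s\rho_i/\rho_j)>0$ and $y_s=x_s-x_{s+1}\ge2$. Suppose that $s'<s$ and that $y_{s'},y_s$ both lie in $[2^v,2^{v+1})$. If $2y_{s'}\le x_s$, the update rule would give $y_s\ge2y_{s'}\ge2^{v+1}$. Hence $x_s<2y_{s'}<2^{v+2}$. The sequence $x_s$ is positive and decreasing, and each such index $s$ lowers it by at least $2^v$. So a dyadic interval contains $y_s$ for at most four indices $s$.

By Lemma \ref{lem:basic}(2), each $2^{y_s}=\alpha_s/\alpha_{s+1}$ is $\poly(n)$-simple over the vector formed by the coefficients of the operator and the entries of $Y$. This vector has $\poly(T)$ coordinates and does not change between restarts. Lemma \ref{lem:scales} now bounds the number of records by $\poly(T)$.
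\end{proof}

\section{Approximating the GFP in strongly polynomial time}\label{sec:main}

We use extended algorithms with tolerance $\zeta=\eta/1000$. Put $\nu=5n+1$ and $\chi=4\lceil\log(2\nu)\rceil$. The next lemma replaces an approximate solution by one whose error bound has few possible orders of magnitude.

\begin{lemma}\label{lem:vertex}
There is an extended algorithm of length $\poly(n)$ which, given a radical $K\ge1$ and a $K$-solution $h$ as a vector of quantities, returns a radical $2^Z$ and a supersolution $h'$ such that
\[
0\le Z\le\log K+\chi,\qquad h'\le2^{2Z+3\chi}\,r.
\]
For a fixed $\tR$, all the values $Z\ge1$ that it can return lie in $\poly(n)$ dyadic intervals.
\end{lemma}
\begin{proof}
{\bf Step 1: decomposition into rays.} In each Max and Min row choose a linear form attaining $A_i(h)$. Consider vectors $w=(t,u,q)\ge\vzero$, where $q$ has one coordinate for each Q row and is extended by zeros. Let $\mathcal C$ be the cone of those $w$ for which the chosen forms attain $A(u)$ and
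\[
u+q=A(u)+tb,\qquad u\le t\vone,\qquad q_i\le u_j,\ \ q_i\le u_k\ \text{ on Q rows}.
\]
For a positive $w\in\mathcal C$ let $\Delta(w)$ be the maximum of $|\log(tq_i/(u_ju_k))|$ over the Q rows, or $0$ if there are none. The vector $w^0=(1,h,A(h)+b-h)$ is positive, lies in $\mathcal C$, and has $\Delta(w^0)\le\log K$.

With slack variables, $\mathcal C$ takes the form $\{x\ge\vzero:Mx=\vzero\}$ in dimension at most $\nu$. The entries of $M$ are integer affine functions, of bounded norm, of the fixed vector $a=((a_{ij}),b,\delta)$. We write
\[
w^0=\sum_s\lambda_se^s
\]
with at most $\nu$ terms. Here the $\lambda_s$ are positive quantities, and the $e^s\in\mathcal C$ are scalar vectors whose nonzero entries are absolute values of minors of $M$ (the empty minor is 1).

Carath\'eodory's procedure does this using only linear operations on quantities. Start from a copy $x'$ of the current nonzero vector $x$. While the kernel of $M$ on the support of $x'$ has dimension at least two, take a nonzero scalar vector in it with coordinate sum zero, and move $x'$ along it until a coordinate vanishes. When the dimension is one, Cramer's rule gives a generator $e\ge\vzero$. Subtract from $x$ the largest multiple of $e$ that leaves it nonnegative, and repeat.

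\smallskip
{\bf Step 2: moving to a minimal face.} Convert each $\lambda_s$ to a radical $2^{y^0_s}$. For each coordinate $z$ of $w$, let $s(z)$ maximize $2^{y^0_s}e^s_z$, and define the affine function $\ell_z(y)=y_{s(z)}+\log e_z^{s(z)}$. Let $\Pi$ be the polyhedron of all $(y,Z)$ with $Z\ge0$ and
\begin{align*}
y_s+\log e^s_z&\le\ell_z(y)&&\text{whenever }e^s_z>0,\\
|\ell_t(y)+\ell_{q_i}(y)-\ell_{u_j}(y)-\ell_{u_k}(y)|&\le Z&&\text{for every Q row }i.
\end{align*}
Suppose $y$ satisfies the first family of constraints, and each $\lambda'_s$ is within a factor 2 of $2^{y_s}$. Then $w=\sum_s\lambda'_se^s$ satisfies
\begin{equation}\label{eq:max}
2^{\ell_z(y)}/2\le w_z\le2\nu\,2^{\ell_z(y)}\qquad\text{for all }z.
\end{equation}
Applied to $w^0$, this shows that $(y^0,\log K+\chi)\in\Pi$.

The constraint matrix of $\Pi$ has integer entries of absolute value at most 2. While the tight rows do not span its row space, choose an integer direction orthogonal to the tight rows but not to all rows. Orient it so that $Z$ does not increase and some constraint blocks it. This is possible because $Z\ge0$ is a constraint. Move until a new constraint is tight. There are at most $\nu+1$ moves, and the directions can be chosen with $\poly(n)$ bits. We store the radicals $2^{y_s}$ and $2^Z$, so the moves use only products, comparisons, and rational powers with exponents of $\poly(n)$ bits.

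At the final point $(y,Z)$, the row of the constraint $Z\ge0$ is a combination of tight rows. By Cramer's rule, there is a positive integer $D\le2^{\poly(n)}$ such that $DZ$ is an integer combination of $\poly(n)$ logarithms of absolute values of minors of $M$, with coefficients at most $2^{\poly(n)}$ in absolute value. Thus $2^{DZ}$ is $d$-simple over $a$ for a fixed $d=2^{\poly(n)}$. By Lemma \ref{lem:scales}, if $Z\ge1$ then $DZ$ lies in one of $\poly(n)$ dyadic intervals. The same follows for $Z$, because $\log D\le\poly(n)$.

\smallskip
{\bf Step 3: the new supersolution.} Adding a constant to all the $y_s$ preserves $\Pi$. Choose it so that $\ell_t(y)=Z+\chi+1$. Convert each $2^{y_s}$ to a quantity $\lambda'_s$, and put $w=(t,u,q)=\sum_s\lambda'_se^s\in\mathcal C$. With $K'=2^{Z+\chi}$, inequality (\ref{eq:max}) gives
\[
\Delta(w)\le\log K',\qquad K'\le t\le2^{Z+2\chi}.
\]
Return $h'=\min\{u,\vone\}$.

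We check that $\tR_i(h')\le h'_i$. This is clear if $u_i\ge1$, so let $u_i<1$. If row $i$ is not a Q row, then $\tR_i(h')\le A_i(u)+tb_i=u_i$. If it is a Q row, then $u_i=u_j+u_k-q_i\ge\max\{u_j,u_k\}$, so $h'$ agrees with $u$ at $j$ and $k$. Also $q_i\le K'u_ju_k/t\le u_ju_k$, and so $\tR_i(h')\le u_i$.

Finally, $v=u/t\in[0,1]^n$ satisfies $A(v)+b-v=q/t\ge Q(v)/K'$. Lemma \ref{lem:comp}(3) gives $h'\le u\le tK'r\le2^{2Z+3\chi}r$.
\end{proof}

\noindent\emph{Algorithm Reach} (an extended algorithm):
\begin{enumerate}
\item Set $h:=\text{Phase}(\vone,p^{-n})$ and $K:=p^{-5n}$.
\item Apply Lemma \ref{lem:vertex} to $h$ and $K$, obtaining $Z$ and $h'$.
\item If $Z\ge4\chi$, set $h:=\text{Phase}(h',2^{Z/20})$ and $K:=2^{Z/4}$, and go to step 2.
\item Starting from $h'$, run phases with $\kappa=1+2^{-s}$ for $s=0,1,\dots$ until $2^{-s}\le\eta/10$. Produce the outputs by Lemma \ref{lem:output}.
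\end{enumerate}
Within a phase, $\kappa$ is a radical and $h,l,c$ are quantities. To obtain $l_i$, convert $h_i$ to a radical, multiply by $\kappa^{-3/2}$, and convert back. To obtain $c_i$ on a Q row, convert $l_j$ and $l_k$, multiply their product by $\kappa^{-1/2}$, and convert back. Every $\kappa$ used is at least $1+\eta/20\ge(1+\zeta)^6$, so these choices are legal in step 1 of Phase.

\begin{lemma}\label{lem:reach}
Every run of Algorithm Reach is correct and has length $\poly(n,\log(1/\epsilon))$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:phase}, the phase in step 1 has at most $n+1$ iterations. In step 3 we have $h'\le2^{3Z}r$, so the phase has at most $60n+1$ iterations and returns a $2^{Z/4}$-solution. The next value of $Z$ is then at most $Z/4+\chi\le Z/2$. Hence the values of $Z$ used in step 3 lie in distinct dyadic intervals. By Lemma \ref{lem:vertex} there are $\poly(n)$ of them.

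Step 4 starts with $h'\le2^{11\chi}r$. Its first phase has at most $11\chi n+1$ iterations, and each later phase at most $10n+1$. The last phase returns a $(1+\eta)$-solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reach} and Proposition \ref{prop:sim}, Algorithm Reach can be simulated with at most $T'=\poly(n,\log(1/\epsilon))$ ordinary operations and clipped systems with operator $A$. It remains to control bit lengths.

Compute $2,2^2,2^4,\dots$ by repeated squaring, stopping when $p^{-n}$ is reached or after $T'$ squarings. These numbers have polynomial bit length, and they tell us whether $S\le T'$.

If $S\le T'$, use Theorem \ref{thm:weak} and Lemma \ref{lem:output}. They meet all the required bounds.

If $S>T'$, use the simulation of Algorithm Reach. In this case $2^{T'}<n\log(1/p)=O(n|P|)$. The solver's answers serve only to make the discrete choices in Lemma \ref{lem:basic}. Every number kept by the algorithm is therefore obtained from the input by at most $T'$ arithmetic operations. Its bit length is $2^{O(T')}(|P|+\log(1/\epsilon))$, which is polynomial in $|P|$ and $\log(1/\epsilon)$. The temporary numbers used in finding a vertex have bit length polynomial in that of their data.

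For a max/minPPS, $A$ has no minima or no maxima, and Lemma \ref{lem:lp} applies.
\end{proof}

\section{Approximating the LFP, and extinction probabilities}\label{sec:ext}

The optimal extinction probabilities of a BSSG form the LFP $q^*$ of a max-minPPS \cite{EY15}. In this section and the next, rational inputs are given as pairs of integers.

\begin{theorem}\label{thm:ext}
The LFP of a max-minPPS can be approximated within $\epsilon$ within the bounds of Theorem \ref{thm:main}. In particular, the optimal extinction probabilities of BMDPs can be approximated in strongly polynomial time.
\end{theorem}
\begin{proof}
The vector $s^*=\vone-q^*$ is the GFP of $R$. We use two known facts. Both players have optimal deterministic policies for $q^*$ \cite{EY15}. A system in SNF without max or min, and with $\vzero<q^*<\vone$, satisfies $1-q_i^*\ge2^{-4|P|}$ \cite[Theorem 3.12]{ESY12}. Fixing optimal policies and substituting the coordinates equal to 0 or 1, we see that each $s_i^*$ is zero or at least $2^{-O(|P|)}$. From the product of the input denominators we can thus compute, with $\poly(n)$ operations, a number $\mu\in(0,1]$ of polynomial bit length such that each $s^*_i$ is zero or at least $\mu$.

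Decrease $p$, if necessary, so that it is also at most every positive $a_{i0}$. Put $m=\mu/4$, $\kappa=pm^2/4$ and $\theta=\eta\kappa^n$. Let $v$ be the LFP of $\theta\vone+(1-\theta)R$. This is the reachability vector of a system in SNF with $2n$ variables.

We have $s^*\le v$. Otherwise let $\lambda=\max_is_i^*/v_i>1$ be attained at $i$. Then $v_i<1$, and so $R_i(v)<v_i$. But $v_i=R_i(s^*)/\lambda\le R_i(s^*/\lambda)\le R_i(v)$.

The algorithm of Theorem \ref{thm:main} finds $h$ with $(1-\eta)v\le h\le(1+\eta)v$, and it can compare $h_i$ with $\mu/2$. If some $h_i<\mu/2$, then $s_i^*\le v_i<\mu$, so $s_i^*=0$. We then substitute $u_i=0$, which preserves the other coordinates of the GFP, and start again. After at most $n$ repetitions we have $v\ge m\vone$. We show that then $(1-\eta)v\le s^*$, which finishes the proof.

Fix an optimal deterministic policy of Min for $s^*$, and a deterministic policy of Max attaining the maxima at $v$. The resulting map $R'$ has GFP at most $s^*$, and $v\le\theta\vone+R'(v)$. Call a row \emph{active} if it has form Q or $b_i>0$.

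Consider a bottom strongly connected component of the dependency graph of $R'$ with no active row, and let $B$ be its matrix. If $B$ is not stochastic, then $\|B^n\|_\infty\le1-p^n$. This gives $v_i\le n\theta/p^n<m$ on the component, which is impossible. So $B$ is stochastic, and the GFP is 1 on the component. Replace its rows by the constant 1. This preserves the GFP and the inequality for $v$.

Every variable $i$ now has a distance $d_i<n$ to an active row. Put
\[
x_i=v_i(1-\eta+\eta\kappa^{d_i+1}).
\]
For an active row,
\[
R'_i(x)\ge R'_i((1-\eta)v)\ge(1-\eta)R'_i(v)+\eta\min\{p,m^2/2\}.
\]
Any other row is linear and contains a variable at distance $d_i-1$, so $R'_i(x)\ge(1-\eta)R'_i(v)+\eta pm\kappa^{d_i}$. In both cases
\[
R'_i(x)\ge(1-\eta)v_i-\theta+2\eta\kappa^{d_i+1}\ge x_i.
\]
By Tarski's theorem $x$ is at most the GFP of $R'$. Hence $(1-\eta)v\le x\le s^*$.
\end{proof}

\section{BSSGs and the need for an exact linear solver}\label{sec:bssg}

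By Theorem \ref{thm:main}, a strongly polynomial algorithm for general clipped linear systems would give one for BSSGs. These systems are instances of the monotone rational equations studied by Gawlitza and Seidl \cite{GS11}. We do not know such an algorithm. We now show that an exact solver for a linear problem is needed even for a constant error. \emph{Condon's problem} asks whether the reachability value of a finite-state turn-based stochastic game, with rational probabilities, exceeds $1/2$.

\begin{theorem}\label{thm:hard}
Condon's problem reduces in strongly polynomial time to approximating a reachability value of a BSSG within $1/8$. If the finite game has one player, the BSSG is a BMDP.
\end{theorem}
\begin{proof}
Let the game have $k$ vertices, a winning sink, and value $V$ at the start vertex. Let $D$ be the product of the denominators of its probabilities. Both players have optimal positional strategies \cite{Con92}, so by Cramer's rule $V$ has denominator at most $(2D)^k$. Thus $V>1/2$ implies $V\ge1/2+\gamma$, where $\gamma=(2D)^{-k}/2$. Put $\theta=\gamma^2/100$.

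Take the equations of the game, with $u$ the variable of the start vertex. Give the winning sink the value $\theta+(1-\theta)(2u-u^2)$ instead of 1. Add the equation $y=(1-\gamma)(u+y-uy)$. With auxiliary variables, these are the reachability equations of a BSSG, constructed with polynomially many operations. The equations of the game are homogeneous in the value of the sink, so the LFP satisfies
\[
u=V\bigl(\theta+(1-\theta)(2u-u^2)\bigr),\qquad y=\frac{(1-\gamma)u}{\gamma+(1-\gamma)u}.
\]
If $V\le1/2$, then $u^2\le\theta$, so $u\le\gamma/10$ and $y\le1/10$. If $V\ge1/2+\gamma$, then $u>0$ and $u\ge V(2u-u^2)$, so $u\ge2-1/V\ge2\gamma$ and $y\ge1/2$. An approximation of $y$ within $1/8$ separates the two cases.
\end{proof}

Under strongly polynomial reductions, the approximation problem for BSSGs therefore lies between Condon's problem and the solution of clipped linear systems. Whether these two linear problems are strongly polynomial remains open.

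\begin{thebibliography}{99}

\bibitem{ACIT26} A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, and P.~Totzke. Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.

\bibitem{Con92} A.~Condon. The complexity of stochastic games. \emph{Inf. Comput.}, 96(2):203--224, 1992.

\bibitem{DR24} D.~Dadush and A.~Ramachandran. Strongly polynomial frame scaling to high precision. arXiv:2402.04799, 2024.

\bibitem{EGK10} J.~Esparza, A.~Gaiser, and S.~Kiefer. Computing least fixed points of probabilistic systems of polynomials. In \emph{Proc. STACS}, 2010.

\bibitem{EMSY19} K.~Etessami, E.~Martinov, A.~Stewart, and M.~Yannakakis. Reachability for branching concurrent stochastic games. In \emph{Proc. ICALP}, 2019. arXiv:1806.03907.

\bibitem{ESY12} K.~Etessami, A.~Stewart, and M.~Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. In \emph{Proc. STOC}, 2012. Numbering refers to arXiv:1201.2374v2.

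\bibitem{ESY12b} K.~Etessami, A.~Stewart, and M.~Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. In \emph{Proc. ICALP}, 2012. arXiv:1202.4798.

\bibitem{ESY18} K.~Etessami, A.~Stewart, and M.~Yannakakis. Greatest fixed points of probabilistic min/max polynomial equations, and reachability for branching Markov decision processes. \emph{Inf. Comput.}, 261, 2018. Numbering refers to arXiv:1502.05533.

\bibitem{EY15} K.~Etessami and M.~Yannakakis. Recursive Markov decision processes and recursive stochastic games. \emph{J. ACM}, 62(2), 2015.

\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{GS11} T.~M. Gawlitza and H.~Seidl. Solving systems of rational equations through strategy iteration. \emph{ACM Trans. Program. Lang. Syst.}, 33(3), 2011.

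\bibitem{Meg79} N.~Megiddo. Combinatorial optimization with rational objective functions. \emph{Math. Oper. Res.}, 4(4):414--424, 1979.

\bibitem{OAI26} OpenAI. Strongly polynomial linear programming. Preprint, 24 November 2026.

\bibitem{Rad98} T.~Radzik. Fractional combinatorial optimization. In \emph{Handbook of Combinatorial Optimization}. Kluwer, 1998.

\bibitem{LP26} Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. Preprint, arXiv:2612.15390, 2026.

\end{thebibliography}
\end{document}
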